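\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\bd}{\mathbf d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{The structure of extremal trees for arbitrary degree-based indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A degree-based index assigns to a tree the sum of a function $f(d_u,d_v)$ over its edges. We treat the extremal problem for these indices as a whole, without a bound on the degrees. For every $f$ we determine all linear inequalities between the index and the order of a tree, and deduce a formula for the minimum value per vertex. If $f$ is bounded below and has mild regularity at infinity, then, outside of degenerate cases that a small random perturbation almost surely removes, large minimal trees behave in one of exactly three ways. They have bounded degree and an eventually periodic optimum; or all but $O(1)$ of their vertices lie in copies of a single branch; or they contain an unbounded hierarchy of degrees. The known structure of trees with minimum atom-bond connectivity (ABC) index is an instance of the second case. We obtain the corresponding result for the exponential ABC index, and show that the general Randi\'c index passes through all three cases. In contrast, it is undecidable whether the path is minimal for a given polynomial~$f$.
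\end{abstract}

\section{Introduction}

A topological index is a number computed from the graph of a molecule and used to model its physical or chemical behaviour. Many of the indices in use depend only on the degrees at the two ends of each bond. The general Randi\'c index \cite{BE}, the atom-bond connectivity (ABC) index \cite{Estrada}, and the Zagreb, harmonic, geometric-arithmetic and Sombor indices are all of this kind.

A \emph{weight} is a symmetric real function $f$ of two positive integers. Writing $d_v$ for the degree of a vertex $v$, we define the associated index of a tree $T$, and its minimum, by
$$I_f(T)=\sum_{uv\in E(T)}f(d_u,d_v),\qquad \gamma_n=\min\{I_f(T): T\textrm{ is a tree},\ |T|=n\}.$$
A tree attaining $\gamma_n$ is \emph{$f$-minimal}. Maximization is covered by passing to $-f$.

For many weights the minimal tree is the path or the star, and there are general sufficient conditions for this \cite{CR,Gao}. When they fail, the problem can be very hard. For the ABC index, whose weight is $\sqrt{(x+y-2)/(xy)}$, a long series of papers culminated in the theorem of Hosseini, Mohar and Ahmadi \cite{HMA}: up to $O(1)$ vertices, a minimal tree consists of copies of one branch of order 365, with degrees 1, 2, 4 and 53, attached to a common root. Dimitrov and Du \cite{DD} completed the description for all orders. These proofs are computer-assisted and specific to one weight. For the general Randi\'c index $R_{-\alpha}$, with weight $(xy)^{-\alpha}$, the work of Hu, Li and Yuan \cite{HLY} on maximal trees left open the range $1/2<\alpha<2$. The case $\alpha=1$ is treated in \cite{PSL}, and Balister, Bollob\'as and Gerke \cite{BBG} found the asymptotic maximum for every $\alpha>0$. Among methods that apply to many weights, there is a complete polyhedral description for graphs of maximum degree 3 \cite{Dus}, and a linear programming criterion for trees of given maximum degree that certifies optima with two types of edges \cite{Basic}.

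In this paper we determine what large minimal trees look like in general. The answer is expressed by \emph{profiles}. These are sequences $P=(1=d_0,d_1,d_2,\dots)$ that list the degrees of a spherically symmetric tree from the leaves inwards. A profile is \emph{periodic} if it ends with period one or two, a \emph{hub} if it ends with the entry $\infty$, and a \emph{tower} if it has infinitely many different entries. Its value $\mu_f(P)$ is an explicit weighted average of the numbers $f(d_i,d_{i+1})$; see Section \ref{sect:2}.

Our first result needs no assumption on $f$. An inequality $I_f(T)\ge c|T|+b$ holds for all trees of order at least 3 if and only if it holds for the stars and $\mu_f(P)\ge c$ for all periodic profiles (Theorem \ref{thm:linear}). The same is true for any prescribed set of allowed degrees. For instance, on trees of maximum degree at most 4, every degree-based index is minimized up to $O(1)$ by one of 23 patterns, and each pattern is needed. If $f$ is bounded below and has a limit in each variable, it follows that
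$$\lim_{n\to\infty}\gamma_n/n=\min_P\mu_f(P).$$

Our main result, Theorem \ref{thm:main}, says that the profile attaining this minimum governs every large minimal tree.
\begin{itemize}
\item If it is periodic, the degrees are bounded and $\gamma_n$ is, for large $n$, exactly a linear function plus a periodic one.
\item If it is a hub, all but $O(1)$ vertices lie in copies of a single branch, read off from the profile.
\item If it is a tower, the radius and the number of different degrees tend to infinity.
\end{itemize}
This covers every weight that is bounded below and is given by a formula involving arithmetic operations, roots, $\exp$ and $\log$, provided that the optimal profile is unique and, if it is a hub, satisfies a first-order condition at infinity. Both conditions hold almost surely after an arbitrarily small random perturbation (Proposition \ref{prop:generic}). Without them we still control the edge frequencies (Lemma \ref{lem:freq}), but we do not claim the finer description.

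The trees of \cite{HMA} correspond to the hub $(1,2,4,53,\infty)$. We show that only hubs can be optimal for an increasing concave function of $(x+y-2)/(xy)$. For the exponential ABC index, whose minimal trees were left open by Cruz and Rada \cite{CR}, the hub is $(1,2,4,86,\infty)$ and the minimal trees eventually repeat with period 596 (Corollary \ref{cor:abc}). For $R_{-\alpha}$ all three cases occur. On an interval of exponents containing $[0.8,1)$, the least radius of a maximal tree is asymptotic to $\log\log n/\log\frac{\alpha}{1-\alpha}$ (Corollary \ref{cor:randic}). The only numerical work in these proofs is the evaluation of a short list of explicit expressions.

The infinitely many conditions in Theorem \ref{thm:linear} cannot be replaced by an effective test: no algorithm decides whether the path is always minimal for a given polynomial weight (Theorem \ref{thm:undec}). So the order up to which a computer search can support a false conjecture has no computable bound.

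The closest earlier method is that of \cite{BBG}, where the Randi\'c index is bounded by a recursion over optimal rooted ``half-trees''. Our potentials in Section \ref{sect:3} extend this idea to arbitrary weights, for which the degrees need not be monotone along a branch. The structural results are then obtained by applying Theorem \ref{thm:linear} to perturbed weights that reward defects.

\section{Basic ingredients}
\label{sect:2}

We need three known results.

\begin{theorem}[\cite{Hardy}]\label{thm:hardy}
A real function that is defined for all large $y$ and is built from $y$ and constants by finitely many arithmetic operations, roots, $\exp$ and $\log$ is eventually monotone, and so are its derivatives.
\end{theorem}

Call a rooted tree \emph{greedy} if $d_u\ge d_v$ whenever $u$ is closer to the root than $v$.

\begin{theorem}[\cite{Wang}]\label{thm:greedy}
For all $\alpha>0$ and $n$, some tree of order $n$ with maximum $R_{-\alpha}$ is greedy.
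\end{theorem}

\begin{theorem}[\cite{Minsky}]\label{thm:minsky}
It is undecidable whether a two-counter machine started with empty counters halts.
\end{theorem}

A weight is \emph{admissible} if it is bounded below and $f(x,\infty)=\lim_{y\to\infty}f(x,y)$ exists in $\mathbb R\cup\{\infty\}$ for every $x$. When this limit is finite, put
$$H_x(y)=y\,(f(x,y)-f(x,\infty))=o(y).$$
An admissible weight is \emph{regular} if each such $H_x$ differs by a bounded amount from a function on $[0,\infty)$ that is either nonincreasing, or concave and increasing to infinity. By Theorem \ref{thm:hardy}, a weight that is bounded below is regular whenever each $f(x,\cdot)$ is eventually given by a formula of that kind.

For a function $\chi$ of one variable, let $\chi^*(x,y)=\chi(x)/x+\chi(y)/y$. Then $I_{\chi^*}(T)=\sum_v\chi(d_v)$. Constants implicit in $O(\cdot)$ may depend on the weight, but not on the tree.

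A \emph{branch} is a rooted tree in which the degree of the root counts one additional edge, leading to a father outside the branch. This edge is not included in the index of the branch. To \emph{attach} a branch to a vertex is to make that vertex the father. Given $d_0=1$ and $d_1,\dots,d_h\ge2$, define the branches $X_i=X(d_0,\dots,d_i)$ as follows: $X_0$ is a single vertex, and $X_i$ is a root with $d_i-1$ copies of $X_{i-1}$ attached. For $h\ge1$, the tree $S(d_0,\dots,d_h)$ is a root with $d_h$ copies of $X_{h-1}$ attached. The $B_k$- and $C_k$-branches of \cite{HMA} are $X(1,2,k+1)$ and $X(1,2,4,k+1)$.

A \emph{chain} is a sequence $(d_0,\dots,d_h)$ of distinct positive integers with $d_0=1$. It need not be increasing. A \emph{profile} is a sequence of one of the following kinds.
\begin{itemize}
\item A \emph{periodic profile} is the \emph{path profile} $(1,2,2,\dots)$, whose chain is $(1,2)$; or a \emph{loop}, which is a chain with $d_h\ge3$ followed by $d_h,d_h,\dots$; or an \emph{alternating profile}, which is a chain with $h\ge2$ followed by $d_{h-1},d_h,d_{h-1},d_h,\dots$.
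\item A \emph{hub} is a chain followed by the single entry $\infty$.
\item A \emph{tower} is an infinite sequence of distinct positive integers starting with 1.
\end{itemize}
The value of the path profile is $\mu_f=f(2,2)$. For any other profile $P=(d_0,d_1,\dots)$, let
$$N_i=\prod_{j=1}^i\frac1{d_j-1},\qquad N(P)=\sum_iN_i,\qquad \mu_f(P)=\frac1{N(P)}\sum_iN_i\,f(d_i,d_{i+1}).$$
Such sums always run over the indices with $d_i<\infty$. The value of a periodic profile is defined for every weight. For admissible weights all values are defined, possibly as $+\infty$. Since no two consecutive entries of $P$ equal 2, we have $N_{i+2}\le N_i/2$. Also $N_{i-1}+N_i=d_iN_i$. Hence
\begin{equation}\label{eq:tail}
\sum_{j\ge i}N_j\le4N_i,\qquad\textrm{and}\qquad N(P)\mu_{\chi^*}(P)=\sum_iN_i\chi(d_i)\quad\textrm{for bounded }\chi.
\end{equation}
Suppose that $P=(d_0,\dots,d_h,\infty)$ is a hub of finite value, $k=d_h$, and $Q=(d_0,\dots,d_h,d_{h+1},\dots)$ is a profile with $3\le y=d_{h+1}<\infty$. The definition gives
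\begin{equation}\label{eq:near}
N(Q)\bigl(\mu_f(Q)-\mu_f(P)\bigr)=N_h\frac{H_k(y)}y+\sum_{j>h}N_j\bigl(f(d_j,d_{j+1})-\mu_f(P)\bigr),\qquad \sum_{j>h}N_j\le\frac{4N_h}{y-1}.
\end{equation}

We write $P_m\to P$ if each entry of $P$ is the limit of the corresponding entries of $P_m$. A periodic profile is determined by its entries up to the first repetition. So if $P$ is periodic, convergence means that $P_m=P$ for large $m$.

\begin{lemma}\label{lem:compact}
Every sequence of profiles has a convergent subsequence. If $f$ is admissible and $P_m\to P$, then $\mu_f(P)\le\liminf\mu_f(P_m)$. If $f$ is also bounded, then $\mu_f(P_m)\to\mu_f(P)$.
\end{lemma}

\begin{proof}
For $i=1,2,\dots$, pass to a subsequence on which the $i$th entry is constant or tends to infinity. Stop if the limit is infinite or repeats an earlier entry. If the process never stops, a diagonal subsequence converges to a tower.

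For the second claim we may assume that $P$ is not periodic and, after adding a constant, that $f\ge0$. Then $N(P_m)\to N(P)$ by (\ref{eq:tail}), and each term in the numerator of $\mu_f(P)$ is the limit of the corresponding terms for $P_m$. Fatou's lemma applies. For the last claim, consider $f$ and $-f$.
\end{proof}

\begin{lemma}\label{lem:build}
{\rm (a)} For each periodic profile $P$, with chain $(d_0,\dots,d_h)$, there is an integer $p\ge1$ with the following property. Any tree with a vertex of degree $d_h$ can be enlarged by $p$ vertices, whose degrees occur in $P$, so that the old degrees are unchanged and $I_f$ increases by $p\mu_f(P)$. Consequently $\gamma_n\le\mu_f(P)n+O(1)$.

{\rm (b)} If $P=(d_0,\dots,d_h,\infty)$ is a hub of finite value, $k=d_h$ and $m=\lfloor(n-1)/|X_h|\rfloor$, then $\gamma_n\le\mu_f(P)n+H_k(m)+O(1)$.
\end{lemma}

\begin{proof}
(a) Take an edge $vw$ with $d_v=d_h$. If $P$ is a loop or the path profile, let $x=d_h$. Subdivide $vw$ once and attach $x-2$ copies of $X_{h-1}$ to the new vertex. We gain one edge of type $(x,x)$ and $(x-2)N_i/N_{h-1}$ edges of type $(d_i,d_{i+1})$ for each $i<h$. For a loop, $\sum_{j\ge h}N_j=N_{h-1}/(x-2)$.

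If $P$ is alternating, let $x=d_{h-1}$, $y=d_h$ and $q=(x-1)(y-1)-1$. Replace $vw$ by a path $vabw$. Attach $x-2$ copies of $X_{h-2}$ to $a$ and $y-2$ copies of $X_{h-1}$ to $b$. We gain $y$ edges of type $(x,y)$ and $qN_i/N_{h-2}$ edges of type $(d_i,d_{i+1})$ for each $i\le h-2$. Here $\sum_{j\ge h-1}N_j=yN_{h-2}/q$.

In each case the gained edge types occur in the proportions that define $\mu_f(P)$, and we gain as many edges as vertices. To bound $\gamma_n$, apply the operation repeatedly to $S(d_0,\dots,d_h)$, and then extend a leaf by a path of bounded length.

(b) Attach $m$ copies of $X_h$ to one vertex, and use $|X_h|\mu_f(P)=I_f(X_h)+f(k,\infty)$. If vertices are missing, then $h\ge1$ and we extend a leaf as before.
\end{proof}

\section{Stars and periodic profiles determine all linear bounds}
\label{sect:3}

Once a number $c$ has been fixed, the \emph{excess} of a tree or branch $Y$ is $\ex(Y)=I_f(Y)-c|Y|$.

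\begin{theorem}\label{thm:linear}
Let $f$ be any weight, let $\cD$ be a set of positive integers containing $1$, and let $b,c\in\mathbb R$. The inequality $I_f(T)\ge c|T|+b$ holds for all trees of order at least\/ $3$ with degrees in $\cD$ if and only if it holds for the stars $K_{1,d}$ with $d\in\cD\setminus\{1\}$, and $\mu_f(P)\ge c$ for every periodic profile $P$ with entries in $\cD$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{lem:build}(a). For sufficiency, fix a tree $T$. We may assume that $\cD$ is finite. All chains below have entries in $\cD$.

For a chain $\bd=(d_0,\dots,d_h)$ with $h\ge1$ and last entry $x$, put
$$G(\bd)=\ex(X_{h-1})+f(d_{h-1},x),\qquad \Lambda(\bd)=\ex(S(\bd))=xG(\bd)-c.$$
Then $\ex(X_h)=\Lambda(\bd)-G(\bd)$. If appending $y$ to $\bd$ gives a chain $\bd y$, it follows that
\begin{equation}\label{eq:step}
G(\bd y)=f(x,y)+\Lambda(\bd)-G(\bd).
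\end{equation}
By assumption, the two operations in the proof of Lemma \ref{lem:build}(a) do not decrease the excess. The first one gives
\begin{equation}\label{eq:loop}
0\le f(x,x)-c+(x-2)G(\bd)=f(x,x)+\Lambda(\bd)-2G(\bd);
\end{equation}
for $x=2$ this is the assumption on the path profile. The second one, together with (\ref{eq:step}), gives
\begin{equation}\label{eq:mono}
0\le2f(x,y)-2c+(x-2)G(\bd)+(y-2)G(\bd y)=\Lambda(\bd y)-\Lambda(\bd).
\end{equation}
Thus $\Lambda$ does not decrease when a chain is extended. In particular, $\Lambda(\bd)\ge\ex(K_{1,d_1})\ge b$.

For $x\in\cD\setminus\{1\}$, let $g_x$ be the minimum of $G$ over the chains ending in $x$. Put $\lambda_x=xg_x-c\ge b$ and $w_x=\lambda_x-g_x$, and let $w_1=-c$. We claim that
\begin{equation}\label{eq:bellman}
f(x,y)+w_x-g_y\ge0\qquad(x,y\in\cD,\ y\ne1).
\end{equation}
For $x=1$, use the chain $(1,y)$. Otherwise let $\bd$ be a chain ending in $x$ that attains $g_x$. If $y$ does not occur in $\bd$, use (\ref{eq:step}). If $y=x$, use (\ref{eq:loop}). In the remaining case, let $\bd'$ be the initial segment of $\bd$ ending in $y$. Then $\bd'x$ is a chain, so the symmetry of $f$, (\ref{eq:step}) and (\ref{eq:mono}) give
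$$g_x\le f(x,y)+\Lambda(\bd')-G(\bd')\le f(x,y)+\lambda_x-g_y.$$
This proves (\ref{eq:bellman}).

Root $T$ at a vertex $R$ that is not a leaf, and write $\hat v$ for the father of $v$. Since $w_x=(x-1)g_x-c$, the terms involving $g$ cancel in the identity
\begin{equation}\label{eq:identity}
\ex(T)=\lambda_{d_R}+\sum_{v\ne R}\bigl(f(d_v,d_{\hat v})+w_{d_v}-g_{d_{\hat v}}\bigr).
\end{equation}
The right-hand side is at least $b$.
\end{proof}

We will mostly use the theorem in the following form. If $\mu_f(P)\ge c$ for all periodic profiles, then every tree of order $n\ge3$ satisfies
\begin{equation}\label{eq:key}
I_f(T)-cn\ \ge\ \min_{2\le d<n}\ d\,(f(1,d)-c)-c.
\end{equation}

\begin{corollary}\label{cor:delta}
Let $\Delta\ge2$. For every weight $f$, the minimum of $I_f$ over trees of order $n$ and maximum degree at most $\Delta$ is $n\min_P\mu_f(P)+O(1)$, where $P$ runs over the periodic profiles with entries at most $\Delta$. None of these profiles can be omitted. For $\Delta=4$ there are $23$ of them.
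\end{corollary}

\begin{proof}
The formula follows from Theorem \ref{thm:linear} and the construction in Lemma \ref{lem:build}(a). Given $P$, assign weight $-1$ to the pair that repeats forever, $0$ to its other consecutive pairs, and a large weight to all remaining pairs. Then $P$ is the only profile on the list with negative value. For $\Delta=4$ the list has the path profile, 10 loops and 12 alternating profiles.
\end{proof}

\begin{corollary}\label{cor:limit}
If $f(1,\infty)$ exists in $[-\infty,\infty]$, then $\gamma_n/n$ tends to
$$c(f)=\min\Bigl\{f(1,\infty),\ \inf_{P\ \mathrm{periodic}}\mu_f(P)\Bigr\}.$$
If $f$ is admissible, then $c(f)$ is the minimum of $\mu_f$ over all profiles.
\end{corollary}

\begin{proof}
The star and Lemma \ref{lem:build}(a) give the upper bound. If $c=c(f)>-\infty$, the right-hand side of (\ref{eq:key}) is at least $-o(n)$, which gives the lower bound.

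Let $f$ be admissible. Then $\mu_f$ attains its minimum by Lemma \ref{lem:compact}, and the minimum is at most $c(f)$. Hubs have value at least $c(f)$ by Lemma \ref{lem:build}(b). Let $P$ be a tower of finite value, and let $Q_h$ be the alternating profile whose chain consists of the first $h+1$ entries of $P$. By (\ref{eq:tail}), the repeating pair contributes at most $4N_{h-1}|f(d_{h-1},d_h)|$ in absolute value to the numerator of $\mu_f(Q_h)$, and this tends to 0. Hence $\mu_f(P)=\lim\mu_f(Q_h)\ge c(f)$.
\end{proof}

\subsection{There is no effective criterion}

The next theorem is in the spirit of the undecidability result of Hatami and Norine \cite{HN} for homomorphism densities. The encoding of machine states by primes goes back to Conway \cite{Conway}.

\begin{theorem}\label{thm:undec}
No algorithm decides, given a symmetric polynomial $f\in\mathbb Z[x,y]$, whether the path is $f$-minimal for every order. The same holds for rational functions that are defined and bounded on pairs of positive integers, and with ``every sufficiently large order'' in place of ``every order''.
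\end{theorem}

\begin{proof}
Take a two-counter machine that empties its counters before entering its unique halting state, and whose initial state is not the halting state. Store the counter values $i,j$ as $r=2^i3^j$. For some $q\in\{2,3\}$, an instruction at a state $s$ either sends $(s,r)$ to $(t,qr)$, or sends it to $(t,r/q)$ if $q\mid r$ and to $(t',r)$ otherwise. By inserting idle steps we may assume that every step changes the state. For each instruction of the second kind and each $\ell\in\{1,\dots,q-1\}$, add a new state $s_\ell$.

Assign distinct primes $p_s\ge5$ to all the states, and let $M$ be their product. Choose a positive multiple $b$ of $M$ with $b\equiv-\ell\pmod q$, and for $r\equiv\ell\pmod q$ replace the step $(s,r)\to(t',r)$ by two steps through $(s_\ell,(r+b)/q)$. The machine now consists of finitely many rules
$$(s,r)\to(t,r'),\qquad Ar'=Br+C,\qquad s\ne t,\quad A,B\in\{1,2,3\},\quad M\mid C,$$
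each applying whenever $r$ and $r'$ are positive integers. At most one rule applies to any pair $(s,r)$, and none applies in the halting state.

If $\gcd(r,M)=1$, call $p_sr$ the \emph{code} of $(s,r)$. Different pairs have different codes. To each rule associate $L(x,y)=Ap_sy-Bp_tx-Cp_sp_t$. Positive integers satisfy $L(x,y)=0$ exactly when $x=p_sr$ and $y=p_tr'$ with $Ar'=Br+C$. In that case $r$ is coprime to $M$ if and only if $r'$ is. So if one of $x,y$ is a code, both are, and they describe one step of the machine.

Let $a$ and $z$ be the primes of the initial and halting states. Define
$$\Pi(x,y)=\prod_LL(x,y)L(y,x)\prod_{(i,j)}\bigl((x-i)^2+(y-j)^2\bigr),$$
where $(i,j)$ runs over $(1,2),(2,1),(2,2),(1,a),(a,1)$. Then $m=\Pi(z,z)^2\ge1$, since $z$ is prime. Put
$$f(x,y)=\Pi(x,y)^2\Bigl((m+1)\bigl((x-z)^2+(y-z)^2\bigr)-1\Bigr).$$
We have $f(z,z)=-m$, $f=0$ on the zeros of $\Pi$, and $f\ge m$ on all other pairs of positive integers. Every path of order at least 3 has index 0.

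If the machine halts, the codes along its run give a loop $(1,a,\dots,z,z,\dots)$ of negative value. Then $\gamma_n<0$ for all large $n$.

Suppose that it does not halt. Let $Z$ be the set of codes from which the machine reaches $z$, including $z$ itself. Then $1,2,a\notin Z$, and by determinism no zero of $\Pi$ has exactly one coordinate in $Z$. Suppose that a tree has $j$ vertices with degrees in $Z$. These vertices span at most $j$ edges and have degree at least 5, so at least $3j$ edges join them to other vertices. The index is thus at least $3jm-jm\ge0$, and the path is minimal for every order.

The result follows from Theorem \ref{thm:minsky}. The same argument applies to the bounded weight $f/(f+2m)$, whose values in the three cases are $-1$, $0$, and at least $1/3$.
\end{proof}

\section{Optimal profiles}
\label{sect:4}

From now on $f$ is admissible and, unless stated otherwise, $c=c(f)$. A profile of value $c$ is \emph{optimal}. By Lemma \ref{lem:compact}, limits of optimal profiles are optimal, and we have the following gap property.
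\begin{itemize}
\item[(G)] Let $\cV$ be a set of profiles such that every sequence converging to an optimal profile eventually lies in $\cV$. Then there is $\delta>0$ such that $\mu_f\ge c+\delta$ outside $\cV$.
\end{itemize}

\begin{lemma}\label{lem:freq}
Let $T_n$ be an $f$-minimal tree of order $n$, and let $\psi$ be a bounded admissible weight. Then all limit points of $I_\psi(T_n)/n$ lie between the minimum and the maximum of $\mu_\psi$ over the optimal profiles of $f$.
\end{lemma}

\begin{proof}
For $t>0$, let $P_t$ be optimal for $f-t\psi$. By Corollary \ref{cor:limit},
$$cn-tI_\psi(T_n)\ge\bigl(\mu_f(P_t)-t\mu_\psi(P_t)\bigr)n-o(n)\ge\bigl(c-t\mu_\psi(P_t)\bigr)n-o(n).$$
Hence $\limsup I_\psi(T_n)/n\le\mu_\psi(P_t)$. Since $\mu_f(P_t)\le c+2t\sup|\psi|$, the profiles $P_t$ converge to an optimal profile of $f$ along some sequence $t\to0$. Continuity of $\mu_\psi$ gives the upper bound. For the lower bound use $-\psi$.
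\end{proof}

An optimal hub $(d_0,\dots,d_h,\infty)$ is \emph{strict} if there are $\delta>0$ and $K$ such that $\mu_f(Q)\ge c+\delta/y$ for every profile $Q=(d_0,\dots,d_h,y,\dots)$ with $K<y<\infty$. We show next that uniqueness and strictness are typical. The use of concavity to prove generic uniqueness is familiar from ergodic optimization; compare \cite{Mane}.

\begin{prop}\label{prop:generic}
Let $f$ be regular and $\varepsilon>0$. Let $\eta$ and $\xi_{xy}=\xi_{yx}$ $(x\le y)$ be independent and uniform on $[0,\varepsilon]$. Then the weight $f(x,y)+\xi_{xy}2^{-x-y}+\eta/(x+y+5)$ is regular. Almost surely it has exactly one optimal profile, and this profile is strict if it is a hub.
\end{prop}

\begin{proof}
Each $H_x$ changes by a bounded amount, so regularity is preserved. The \emph{frequency} of a pair $\{x,y\}$ in a profile is the value of the profile for the indicator of that pair. As a function of one variable $\xi_{xy}$, the optimal value is a minimum of affine functions. It is therefore differentiable outside a countable set, and where it is differentiable, all optimal profiles give $\{x,y\}$ the same frequency. Almost surely this holds for all pairs.

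The frequencies determine the profile. Indeed, only the path profile gives positive frequency to $\{2,2\}$. For any other profile, the pairs of positive frequency reveal its distinct finite entries in order, and show whether it is a loop. The frequencies sum to less than 1 exactly for hubs. This proves uniqueness.

Now fix all $\xi_{xy}$, and let $\psi(x,y)=1/(x+y+5)$. Every hub $P$ has $\mu_\psi(P)\le1/8$. In the notation of (\ref{eq:near}), for large $y$,
$$N(Q)\bigl(\mu_\psi(Q)-\mu_\psi(P)\bigr)\ge N_h\Bigl(\frac1{k+y+5}-\frac1{2(y-1)}\Bigr)\ge\frac{N_h}{3y}.$$
So if $P$ is optimal for two values of $\eta$, it is strict for the larger one. Each of the countably many hubs is therefore optimal without being strict for at most one $\eta$.
\end{proof}

\subsection{Submodular weights}

The rest of this section is needed only for the applications. Let $f$ be bounded and admissible, and let $c$ be any real number for the moment. For a branch $Y$ with root degree $x$, put $U(Y)=\ex(Y)+f(x,\infty)$. Write $U_i=U(d_0,\dots,d_i)=U(X_i)$, and let
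$$\theta(x,y)=f(y,\infty)-c+(y-1)\bigl(f(x,y)-f(x,\infty)\bigr).$$
For a profile $P$ other than the path profile, $N(P)(\mu_f(P)-c)$ is the last term or the limit of the sequence $N_iU_i$. Hence
\begin{equation}\label{eq:U}
U_{i+1}=(d_{i+1}-1)U_i+\theta(d_i,d_{i+1}),\qquad N(P)(\mu_f(P)-c)=N_iU_i+\sum_{j>i}N_j\theta(d_{j-1},d_j).
\end{equation}
We call $f$ \emph{submodular} if $f(x,y)-f(x',y)$ is strictly increasing in $y\ge2$ whenever $x<x'$. Then $\theta(x,y)$ is nondecreasing in $x$. Part (a) below uses the standard exchange of branches, as in \cite{HMA,Wang}.

\begin{lemma}\label{lem:sub}
Let $f$ be bounded, admissible and submodular, and let $c=c(f)$.
\begin{itemize}
\item[\rm(a)] Every optimal profile is nondecreasing.
\item[\rm(b)] Every branch $Y$ has $U(Y)\ge0$. If an optimal profile other than the path profile has $d_i<\infty$, and $\theta(d_{j-1},d_j)>0$ for all $j>i$ with $d_j<\infty$, then $d_{i+1}=\infty$.
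\item[\rm(c)] If the hub $(d_0,\dots,d_h,\infty)$ is optimal, then $U_h=0$ and $\theta(d_h,y)\ge0$ for all $y\ge2$. If it is the only optimal profile and $\liminf_y\theta(d_h,y)>0$, then it is strict.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise an optimal profile $P$ has $d_{i-1}<d_i>d_{i+1}$ for some $i$. Consider the trees of Lemma \ref{lem:build}(b) if $P$ is a hub, and the trees $S(d_0,\dots,d_j)$ with $j\to\infty$ if not. They have index $cn+o(n)$ and contain linearly many disjoint copies of $X_{i+1}$. Pair up these copies. In each pair, exchange an $X_{i-1}$ of the first copy with an $X_i$ of the second. Each exchange lowers the index by
$$f(d_{i-1},d_i)+f(d_i,d_{i+1})-f(d_{i-1},d_{i+1})-f(d_i,d_i)>0.$$
This contradicts $\gamma_n=cn+o(n)$.

(b) If $U(Y)<0$, attaching many copies of $Y$ to one vertex gives the same contradiction. The second claim follows from (\ref{eq:U}).

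(c) The first claim follows from (\ref{eq:U}) and (b). For the second, choose $K\ge d_h+2$ and $\varepsilon>0$ with $\theta(d_h,y)\ge\varepsilon$ for $y>K$. Let $\cV$ be the set of profiles beginning $d_0,\dots,d_h,y$ with $K<y\le\infty$. Let $\chi$ be the indicator of $(K,\infty)$, and put $g=f-\varepsilon\chi^*$, which is again submodular. By (G), after decreasing $\varepsilon$ we have $\mu_g\ge c$ outside $\cV$. For nondecreasing $Q\in\cV$, (\ref{eq:tail}) and (\ref{eq:U}) give
$$N(Q)(\mu_g(Q)-c)=\sum_{j>h}N_j\bigl(\theta(d_{j-1},d_j)-\varepsilon\bigr)\ge0.$$
By (a) applied to $g$, we have $\mu_g\ge c$ on all profiles. Thus every $Q\in\cV$ with $y<\infty$ satisfies $\mu_f(Q)-c\ge\varepsilon\mu_{\chi^*}(Q)\ge\varepsilon N_h/(4y)$.
\end{proof}

\subsection{Weights of ABC type}

Let $z(x,y)=\frac{x+y-2}{xy}=\frac1x+\bigl(1-\frac2x\bigr)\frac1y$. A weight is of \emph{ABC type} if it equals $\varphi(z(x,y))$ with $\varphi$ continuous, strictly increasing and concave on $[0,1]$. Examples are the general ABC index with $\varphi(t)=t^\alpha$, $0<\alpha\le1$, and the exponential ABC index, with $\varphi(t)=e^{\sqrt t}$. For $x\ge2$, concavity shows that
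$$a(x,y)=(y-1)\bigl(f(x,y)-f(x,\infty)\bigr)$$
is nondecreasing in $y$.

\begin{lemma}\label{lem:abctype}
A weight of ABC type is submodular, and all its optimal profiles are increasing hubs. For all but countably many $\alpha\in(0,1]$, the weight $z^\alpha$ has only one optimal profile, and it is strict.
\end{lemma}

\begin{proof}
Let $x<x'$. For $y\ge2$, the number $z(x',y)$ is nonincreasing in $y$, while $z(x,y)-z(x',y)=(\frac1x-\frac1{x'})(1-\frac2y)$ is nonnegative and strictly increasing. This gives submodularity.

We have $c\le\mu_f(1,2,3,\infty)<\varphi(\frac12)$, so the path profile is not optimal. For $x\ge3$, the inequality $\frac12+\frac{x-2}x\le(x-1)z(x,x)$ is equivalent to $(x-2)^2\ge0$. By concavity,
$$\theta(x,x)=(x-1)\varphi(z(x,x))-(x-2)\varphi(\tfrac1x)-c\ge\varphi(\tfrac12)-c>0.$$
For $y\ge x$ we have $\theta(x,y)\ge\theta(x,x)-\varphi(\frac1x)+\varphi(0)$, which is positive for large $x$. Lemma \ref{lem:sub}(a),(b) now leaves only increasing hubs.

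For the weight $z^\alpha$, the value of an increasing hub is a positive combination of the functions $z(d_i,d_{i+1})^\alpha$. The set of bases determines the hub: the smallest is $1/d_h$, and the following ones determine $d_{h-1},d_{h-2},\dots$ in turn, until an entry 1 or 2 is reached. So different increasing hubs have different analytic functions of $\alpha$ as their values, and ties occur for only countably many $\alpha$. If an optimal hub $P$ has $d_h=k$, then $\lim_y\theta(k,y)=\alpha(k-2)k^{-\alpha}-\mu_f(P)$. For fixed $P$, the right-hand side is analytic in $\alpha$ and equals $-1$ at $\alpha=0$, so it has countably many zeros. Apply Lemma \ref{lem:sub}(c).
\end{proof}

\begin{lemma}\label{lem:expabc}
The only optimal profile of the exponential ABC index is the strict hub $(1,2,4,86,\infty)$. Its value is
\begin{equation}\label{eq:c}
c=\tfrac1{596}\Bigl(510\,e^{\sqrt{1/2}}+85\,e^{\sqrt{11/43}}+e^{\sqrt{1/86}}\Bigr)\approx1.97383599.
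\end{equation}
\end{lemma}

\begin{proof}
Use this $c$ in (\ref{eq:U}). By Lemma \ref{lem:abctype}, for uniqueness it suffices to show that $U(\bd)>0$ for every increasing chain $\bd\ne(1,2,4,86)$. We have $U(1)=e-c>0$ and $U(1,2)\approx0.10856$. For $y\ge3$,
$$U(1,y)-U(1,2,y)=(y-1)\bigl(f(1,y)-c-U(1,2)\bigr)>0,$$
because $f(1,y)>2.26$. So we may assume that $d_1=2$.

Next, $a(5,5)>0.78$ and $a(5,25)>0.99$. Since $f(y,\infty)>1.22$ for $y\le25$ and $f(y,\infty)>1$ always, we get
\begin{equation}\label{eq:five}
\theta(x,y)\ge\theta(5,y)>0.01\qquad(x,y\ge5).
\end{equation}

We claim that $\theta(x,y)$ is convex in $y\ge3$ for $x\in\{2,3,4\}$. With $t=1/y$ and $p(t)=\varphi(\frac1x+(1-\frac2x)t)$, its second derivative is
$$t^3\bigl(2\varphi'(t)+t\varphi''(t)+(1-t)p''(t)-2p'(t)\bigr).$$
Here $2\varphi'(t)+t\varphi''(t)=e^{\sqrt t}(3+\sqrt t)/(4\sqrt t)\ge1+\frac34\sqrt y>2.2$. Since $\varphi'$ and $|\varphi''|$ are decreasing, $|p''|+2p'\le\frac14|\varphi''(\frac14)|+\varphi'(\frac14)=\frac54\sqrt e<2.1$. This proves the claim. Direct evaluation gives the following rounded values.
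$$\begin{array}{l|l|ccc}
U(1,2,y)&y=3,4,5&0.02459&0.00056&0.02434\\
U(1,2,3,y)&y=7,8,9&0.0677&0.0669&0.0706\\
U(1,2,4,y)&y=85,86,87&5.9\cdot10^{-6}&0&3.6\cdot10^{-6}
\end{array}$$
The zero is exact. By convexity, the middle entry of each row is its unique minimum over the integers. In particular $U(1,2,3,4)>U(1,2,4)$, so $U(1,2,3,4,y)>U(1,2,4,y)\ge0$. This settles all chains up to their first entry that is at least 5. By (\ref{eq:five}), any further entry makes $U$ positive. Strictness follows from (\ref{eq:five}) and Lemma \ref{lem:sub}(c).
\end{proof}

\subsection{The general Randi\'c index}

Let $f(x,y)=-(xy)^{-\alpha}$ with $\alpha>0$, and put $\beta=-c(f)$. This weight is submodular, and
$$U(Y)=\ex(Y)=\beta|Y|-R_{-\alpha}(Y),\qquad\theta(x,y)=\beta-(y-1)(xy)^{-\alpha}.$$
The constant $\beta$ and the half-trees that realize it were studied in \cite{BBG}. We include a proof of the next lemma because we need to know all optimal profiles, as well as strictness. Let $\alpha_1=\log_46$.

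\begin{lemma}\label{lem:randic}
There is $\alpha_0\in[\frac34,\frac45)$ such that the path profile is optimal exactly when $\alpha\le\alpha_0$. For $\alpha_0<\alpha<1$, every optimal profile is a tower. For $1\le\alpha<\alpha_1$, the only optimal profile is $(1,2,4,\infty)$, and for $\alpha>\alpha_1$ it is $(1,2,\infty)$. These hubs are strict.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:limit}, $4^\alpha\beta$ is the supremum of the convex functions $-4^\alpha\mu_f(P)$ of $\alpha\ge0$, with $P$ periodic. It is at least 1 and equals 1 at $\alpha=0$. So it equals 1 exactly on a closed interval starting at 0. At $\alpha=\frac45$ the hub $(1,2,3,4,\infty)$ gives $16\beta>5.28>16\cdot4^{-\alpha}$, so the interval is $[0,\alpha_0]$ with $\alpha_0<\frac45$.

At $\alpha=\frac34$, use (\ref{eq:U}) with $c=-4^{-3/4}$. Put $W_1=0.3535$, $W_2=0.1125$, $W_3=0.056$, and $W_x=0.05$ for $x\ge4$. Then $U(1)\ge W_1$ and $U(1,2)\ge W_2$. The function $W_1+(y-1)(W_x-(xy)^{-3/4})$ is convex in $y$. For $x=1,2,3,4$, its minimum over integers $y\ge\max\{x,3\}$ occurs at $y=3,3,5,4$ and exceeds $0.18$, $0.056$, $0.052$, $0.12$, respectively. Its value at $x=y=3$ exceeds $0.08$, and it increases with $x\ge4$. By induction, $U_i\ge W_{d_i}>0$ along every nondecreasing profile other than the path profile. Hence $\alpha_0\ge\frac34$.

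Let $\alpha_0<\alpha<1$. No hub is optimal, since $\theta(k,y)\to-\infty$. Suppose that a loop with $d_h=x$ is optimal. By (\ref{eq:U}) and Lemma \ref{lem:sub}(b),
$$U_h+\frac{\theta(x,x)}{x-2}=0\le U_h+\frac{\theta(x,2x)}{2x-1}.$$
Together with $\beta\ge4^{-\alpha}$ this gives
$$\frac{x+1}{2x-1}\le\Bigl(\frac2x\Bigr)^{2\alpha}\bigl(x-1-(x-2)2^{-\alpha}\bigr).$$
For $x=3$ the right-hand side decreases with $\alpha$ and is less than $0.77$ at $\alpha=\frac34$. For $x\ge4$ it is at most $\sqrt{2/x}$, which is less than the left-hand side because $x(x-3)^2>2$. Both cases are contradictory, so only towers remain.

Let $\alpha\ge1$. We have $\beta>4^{-\alpha}$, and the two hubs in the statement give $\beta\ge2^{-\alpha-1}$ and $8^\alpha\beta\ge\frac37(4^\alpha+1)$. Hence $\theta(3,3)>0$, and $\theta(x,y)>0$ for $x\ge4$. So an optimal profile is a hub with at most one finite entry exceeding 3, and it has $U_h=0$. For $y\ge3$,
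$$2^\alpha U(1,y)\ge\frac y2-\frac{2(y-1)}y\ge\frac16,\qquad 8^\alpha U(1,2,3)\ge\frac{4^\alpha+15}7-2\Bigl(\frac43\Bigr)^\alpha\ge\frac1{21},$$
where the last expression in $\alpha$ is increasing. Thus $d_i=3$ implies $8^\alpha U_i\ge\frac1{21}$. If moreover $4\le y=d_{i+1}<\infty$, then
$$8^\alpha U_{i+1}\ge\frac{15}7+(y-1)\Bigl(\frac1{21}-\frac8{3y}\Bigr)=\frac1{21}\Bigl(y+\frac{56}y-12\Bigr)>0.$$
This leaves $(1,2,\infty)$, of value $-2^{-\alpha-1}$, and $(1,2,y,\infty)$ with $y\ge4$, of value $-2^{-\alpha-1}(1+A_y)$, where
$$A_y=\frac{2(y-1)y^{-\alpha}-1}{2y-1}.$$
The number $A_4$ has the sign of $\alpha_1-\alpha$. Let $y\ge5$. Then $A_y<0$ for $\alpha\ge\alpha_1$, because $5^{\alpha_1}>8$ and $(y-1)y^{-\alpha_1}$ decreases for $y\ge5$. Also $A_y<A_4=\frac1{14}$ at $\alpha=1$. Since $A_y-A_4$ is a convex function of $4^{-\alpha}$, it is negative on all of $[1,\alpha_1]$. This identifies the optimal hubs. They are strict by Lemma \ref{lem:sub}(c), since $\lim_y\theta(d_h,y)\ge\beta-4^{-\alpha}>0$.
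\end{proof}

\section{The main structure}
\label{sect:5}

We first show that the distance of a tree from the shape prescribed by a hub is controlled by finitely many degree-based indices. Fix a hub $(d_0,\dots,d_h,\infty)$ and a number $K\ge\max\{3,d_0,\dots,d_h\}$. A vertex is \emph{large} if its degree exceeds $K$. An edge is \emph{good} if it joins a vertex of degree $d_i$ to one of degree $d_{i+1}$ for some $i<h$, or a vertex of degree $d_h$ to a large vertex. We direct it from the former to the latter. All other edges are \emph{bad}.

Let $b(T)$ be the number of bad edges plus the number of large vertices. Let $b_i(T)$ be the number of good edges leaving vertices of degree $d_i$, minus the number of vertices of degree $d_i$. The \emph{defect} of $T$ is
$$D=D(T)=1+\max\{b(T),b_0(T),\dots,b_h(T)\}.$$

\begin{lemma}\label{lem:defect}
By deleting copies of $X_h$ attached to large vertices, every tree $T$ can be reduced to a tree of order $O(D)$. The implied constant depends only on the hub and on $K$.
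\end{lemma}

\begin{proof}
We may assume that $T$ is none of the trees $S(d_0,\dots,d_i)$. By induction on $i$, call a vertex of degree $d_i$ \emph{perfect} if all its edges are good, exactly one leaves it, and the others come from perfect vertices. Such a vertex is the root of a copy of $X_i$. All remaining vertices are \emph{imperfect}.

We claim that there are $O(D)$ imperfect vertices. A vertex whose degree is not in the chain is large or meets a bad edge, so there are $O(D)$ of these. For degree $d_i$, use induction on $i$. Only $O(D)$ vertices of degree $d_i$ meet a bad edge or receive an edge from an imperfect vertex. Each of the others has out-degree at least 1, since otherwise $T=S(d_0,\dots,d_i)$. As $b_i(T)\le D$, only $O(D)$ vertices of degree $d_i$ have out-degree at least 2. This proves the claim.

Delete the copies of $X_h$ rooted at perfect vertices of degree $d_h$. A remaining vertex is imperfect, or lies in a copy of some $X_i$, $i<h$, attached to an imperfect vertex of degree at most $K$. So $O(D)$ vertices remain.
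\end{proof}

\begin{theorem}\label{thm:main}
Let $f$ be a regular weight and let $c=\min_P\mu_f(P)$.
\begin{itemize}
\item[\rm(a)] Suppose that every optimal profile is periodic. Then $f$-minimal trees have bounded maximum degree, all but $O(1)$ of their edges join degrees that are consecutive in an optimal profile, and the sequence $\gamma_n-cn$ is eventually periodic.
\item[\rm(b)] Suppose that the only optimal profile is a strict hub $(d_0,\dots,d_h,\infty)$, and let $X=X(d_0,\dots,d_h)$. Then every $f$-minimal tree is obtained from a tree of order $O(1)$ by attaching copies of $X$, and
$$\gamma_n=cn+H_{d_h}\bigl(\lfloor(n-1)/|X|\rfloor\bigr)+O(1).$$
\item[\rm(c)] Suppose that every optimal profile is a tower. Then for every $K$ there are $L$ and $\delta>0$ such that every $f$-minimal tree of large order $n$ has at least $\delta n$ vertices with degree in $(K,L]$. Its maximum degree is $o(n)$, while its radius and its number of different degrees tend to infinity.
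\end{itemize}
\end{theorem}

By Proposition \ref{prop:generic}, almost every perturbation of a regular weight satisfies exactly one of the three hypotheses.

\begin{proof}
(a) By Lemma \ref{lem:compact} there are finitely many optimal profiles, and by (G) all other profiles have value at least $c+\delta$ for some $\delta>0$. Let $\psi$ be the indicator of the pairs that are not consecutive in any optimal profile, and put $g=f-\frac\delta2\psi$. Then $\mu_g\ge c$ on all profiles, and $g(1,\infty)>c$. Applying (\ref{eq:key}) to $g$ gives $\ex(T)\ge\frac\delta2I_\psi(T)-O(1)$. A minimal tree has $\ex(T)\le O(1)$ by Lemma \ref{lem:build}(a), so $I_\psi(T)=O(1)$. If the degree of a vertex occurs in no optimal profile, all its edges are counted by $I_\psi$. So the degrees are bounded.

Use (\ref{eq:identity}) with a finite set $\cD$ containing all these degrees. The summands come from a finite set of nonnegative numbers and their sum is bounded, so $\gamma_n-cn$ takes finitely many values. By Lemma \ref{lem:freq}, every large minimal tree has a vertex whose degree is the last entry of the chain of some optimal profile. Let $p$ be a common multiple of the numbers given by Lemma \ref{lem:build}(a) for the optimal profiles. Then $\gamma_{n+p}\le\gamma_n+cp$ for large $n$. Thus $\gamma_n-cn$ is eventually nonincreasing, and hence eventually constant, on each residue class modulo $p$.

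\medskip
(b) After adding a constant, we may assume that $f\ge0$. Denote the hub by $P$, and put $k=d_h$ and $m=\lfloor(n-1)/|X|\rfloor$. Let $J=H_k+O(1)$ be the function provided by regularity, normalized so that $J(0)=0$. Choose $\delta$ and $K\ge\max\{3,d_0,\dots,d_h\}$ as in the definition of strictness. Let $\cV$ be the set of profiles beginning $d_0,\dots,d_h,y$ with $K<y\le\infty$. By (G), we may decrease $\delta$ so that $\mu_f\ge c+\delta$ outside $\cV$. Put $\varepsilon=\delta/20$.

Each of $b,b_0,\dots,b_h$ equals $I_\psi$ for an admissible weight $\psi$, namely the indicator of a set of pairs plus or minus the starred indicator of a set of degrees. It satisfies $|\psi|\le2$ and $|\psi(k,y)-\psi(k,\infty)|\le1/y$ for $y>K$, and $\mu_\psi(P)=0$ by (\ref{eq:tail}). For $Q\in\cV\setminus\{P\}$, (\ref{eq:near}) therefore gives
$$|\mu_\psi(Q)|\le\frac1y+\frac8{y-1}\le\frac{12}y.$$

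If $J$ is nonincreasing, let $\chi=0$. Otherwise let $\chi=\max\{J-A,0\}$, where $A$ is a large constant. Since $J(y)=o(y)$, for large $A$ the function $\chi$ vanishes on $[1,K]$ and $0\le\chi^*\le\varepsilon$. Put
$$g=f-\varepsilon\psi-\chi^*.$$
Then $\mu_g(P)=c$, and we claim that $\mu_g(Q)\ge c$ for every profile $Q$. Outside $\cV$ we have $\mu_g(Q)\ge c+\delta-3\varepsilon>c$. Let $Q\in\cV\setminus\{P\}$. If $\chi(y)=0$, then $\mu_{\chi^*}(Q)\le6\varepsilon/y$ by (\ref{eq:near}), so strictness gives $\mu_g(Q)\ge c+(\delta-18\varepsilon)/y$. If $\chi(y)>0$, then $H_k(y)-\chi(y)\ge A-O(1)$, with a constant independent of $A$. Since $g\ge-3\varepsilon$, (\ref{eq:near}) gives
$$N(Q)(\mu_g(Q)-c)\ge N_h\Bigl(\frac{A-O(1)}y-\frac{4(c+3\varepsilon)}{y-1}\Bigr),$$
which is nonnegative when $A$ is large. Fix such an $A$. The claim is proved.

Let $T$ be minimal, and apply (\ref{eq:key}) to $g$, with the $\psi$ that attains the maximum in the definition of $D=D(T)$. Together with Lemma \ref{lem:build}(b), this yields
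\begin{equation}\label{eq:sandwich}
\varepsilon D+\sum_v\chi(d_v)+\min_{2\le d<n}d\,(g(1,d)-c)-O(1)\ \le\ \ex(T)\ \le\ J(m)+O(1).
\end{equation}
If $h\ge1$, then $(1,\infty)\notin\cV$, so $g(1,\infty)>c$ and the minimum in (\ref{eq:sandwich}) is bounded below. If $h=0$, then $m=n-1$ and $d(g(1,d)-c)=J(d)-\chi(d)+O(1)$.

Suppose that $J$ is nonincreasing. In both cases the minimum is at least $J(m)-O(1)$. So $D=O(1)$ and $\ex(T)=J(m)+O(1)$.

Suppose that $J$ is concave and increases to infinity. In both cases the minimum is bounded below. The function $J(x)+J(y)-J(x+y)$ is nonnegative, is nondecreasing in each variable, and tends to $J(x)$ as $y\to\infty$. So there is $L\ge K$ such that it is at least $A$ for all $x,y\ge L$. Let $\sigma$ be the sum of the degrees in $T$ that exceed $L$. Then $\sum_v\chi(d_v)\ge J(\sigma)-A$. The other large vertices have degree sum at most $LD$, so Lemma \ref{lem:defect} gives $m\le\sigma+CD$ for a constant $C$. Hence
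$$\sum_v\chi(d_v)\ge J(m)-J(CD)-A.$$
Now (\ref{eq:sandwich}) gives $\varepsilon D\le J(CD)+O(1)$. Since $J(y)=o(y)$, we again obtain $D=O(1)$ and $\ex(T)=J(m)+O(1)$. Lemma \ref{lem:defect} completes the proof of (b).

\medskip
(c) Let $\psi_L$ be the indicator of $\max\{x,y\}>L$. For each tower $P$, the numbers $\mu_{\psi_L}(P)$ are positive and decrease to 0 as $L\to\infty$. By Lemma \ref{lem:compact}, $\mu_{\psi_K}$ has a positive minimum over the optimal profiles. Also the maximum of $\mu_{\psi_L}$ over them tends to 0, since otherwise a limit of maximizing profiles would be a tower on which $\mu_{\psi_L}$ does not tend to 0.

For large $L$, Lemma \ref{lem:freq} applied to $\psi_K-\psi_L$ therefore gives linearly many edges whose larger end degree is in $(K,L]$, and hence linearly many vertices with such degrees. As $K$ is arbitrary, the number of different degrees tends to infinity. A set $W$ of vertices has degree sum at most $L|W|+2I_{\psi_L}(T)$ for every $L$. By Lemma \ref{lem:freq}, any set of $o(n)$ vertices thus has degree sum $o(n)$. So the maximum degree is $o(n)$, and by induction every ball of fixed radius has $o(n)$ vertices.
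\end{proof}

\begin{corollary}\label{cor:abc}
{\rm(a)} For all but countably many $\alpha\in(0,1]$, there is a branch $X$ such that every tree with minimum general ABC index is obtained from a tree of order $O(1)$ by attaching copies of $X$.

{\rm(b)} For the exponential ABC index, $\gamma_n=cn+O(1)$ with $c$ as in (\ref{eq:c}). All but $O(1)$ vertices of a minimal tree lie in $C_{85}$-branches attached to a single vertex. For large $n$, the minimal trees of order $n+596$ are exactly those obtained from minimal trees of order $n$ by attaching one more $C_{85}$-branch to this vertex.
\end{corollary}

\begin{proof}
Theorem \ref{thm:main}(b), with Lemmas \ref{lem:abctype} and \ref{lem:expabc}, gives (a). In (b) it gives the description with $X=C_{85}$ attached to boundedly many vertices. It also gives the estimate for $\gamma_n$, since $H_{86}(y)$ tends to $\frac{84}{86}\varphi'(\frac1{86})\approx5.04$.

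Suppose that in a sequence of minimal trees two degrees tend to infinity. Pass to a subsequence in which the bounded tree is fixed and each of its vertices has constant degree or degree tending to infinity. Root the trees at a vertex $R$ of the second kind. Let $v\ne R$ be another one with no such vertex below it, and let $T_v$ be the branch rooted at $v$. All but boundedly many of the branches attached to $v$ are copies of $C_{85}$, and $U\ge0$ for all of them. Hence $\ex(T_v)\ge H_{86}(d_v)-c-o(1)>3$, and the edge from $v$ to its father has weight at least 1.

Replace $T_v$ by a leaf, which contributes at most $e-c<0.75$ to the excess. The number of freed vertices can be written as $596q+7j+2i$ with $q\ge0$, $0\le i\le6$ and $0\le j\le86$. Attach $q$ copies of $C_{85}$, $j$ copies of $X(1,2,4)$ and $i$ copies of $X(1,2)$ to $R$. Since $H_{86}$ converges, this raises the excess by at most $6U(1,2)+86U(1,2,4)+o(1)<0.75$. The new tree has the same order and smaller index, a contradiction.

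So deleting all $C_{85}$-branches at the vertex of maximum degree leaves a rooted tree $Z$ from a finite list. For each $Z$ and $n\equiv|Z|\pmod{596}$, the excess of the corresponding tree of order $n$ is a function of $1/n$ that is analytic at 0. Two such functions are identical or eventually strictly ordered. Hence the set of best $Z$ is eventually constant on each residue class.
\end{proof}

\begin{corollary}\label{cor:randic}
Consider the trees of order $n$ with maximum $R_{-\alpha}$, and let $\alpha_0$ be as in Lemma~\ref{lem:randic}.
\begin{itemize}
\item[\rm(a)] For $0<\alpha\le\alpha_0$, the path is maximal for every $n$.
\item[\rm(b)] For $\alpha_0<\alpha<1$, the conclusions of Theorem \ref{thm:main}(c) hold. With $\rho=\alpha/(1-\alpha)$, every maximal tree has radius at least $(1-o(1))\log\log n/\log\rho$, and the greedy ones have radius $(1+o(1))\log\log n/\log\rho$.
\item[\rm(c)] For $1\le\alpha<\log_46$, every maximal tree is obtained from a tree of order $O(1)$ by attaching $B_3$-branches. For $\alpha>\log_46$, the same holds with the two-vertex branch $X(1,2)$.
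\end{itemize}
\end{corollary}

\begin{proof}
Part (c) and the first claim of (b) follow from Lemma \ref{lem:randic} and Theorem \ref{thm:main}. In (a), $\beta=4^{-\alpha}$ and $\ex(K_{1,d})=\beta(d+1)-d^{1-\alpha}$ is convex in $d$. It is larger at $d=3$ than at $d=2$, because $4^{-\alpha}+2\cdot2^{-\alpha}\ge3\cdot16^{-\alpha/3}>3\cdot3^{-\alpha}$. Every path of order at least 3 has the same excess as $K_{1,2}$, so (\ref{eq:key}) proves (a).

It remains to estimate the radius of a maximal tree $T$ in (b). Here $\rho>3$. By (\ref{eq:key}), the excess of all trees is bounded below. Adding or deleting an edge changes $R_{-\alpha}$ by at most 3.

\smallskip
\emph{The excess is $O(\log\log n)$.} Fix an optimal tower. By (\ref{eq:tail}) and (\ref{eq:U}), $0\le U_i\le4d_i^{-2\alpha}\to0$. Since $U_{i+1}\ge\beta-d_{i+1}^{1-\alpha}d_i^{-\alpha}$, we have $d_{i+1}\ge\kappa d_i^\rho$ for large $i$, where $\kappa=(\beta/2)^{1/(1-\alpha)}$. So only $O(\log\log n)$ of the branches $X_i$ have order at most $n$. A tree consisting of a root and $m<d_{i+1}$ copies of $X_i$ has excess at most
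$$\beta+m\bigl(U_i-(d_id_{i+1})^{-\alpha}\bigr)\le\max\{\beta,U_{i+1}\}.$$
If $|X_i|<n\le|X_{i+1}|$, one such tree uses all but fewer than $|X_i|$ of $n$ vertices. Repeat this with the remainder, and join the pieces by edges. This shows that $\ex(T)=O(\log\log n)$. By deleting an edge, we see that every branch of $T$, for any choice of root, has excess at most some $M=O(\log\log n)$. We may assume the same for $T$ itself regarded as a branch.

\smallskip
\emph{The lower bound.} Let $Y$ be any branch with root degree $x$. Applying Lemma \ref{lem:sub}(b) to a root with $y-1$ copies of $Y$ gives $\ex(Y)\ge(xy)^{-\alpha}-\beta/(y-1)$. Take $y=\lceil Ax^\rho\rceil+1$ with $A$ a large constant. Since $\alpha(1+\rho)=\rho$, we get $\ex(Y)\ge\eta x^{-\rho}$ for a constant $\eta>0$.

Consider a vertex of degree $y$ whose sons have degree at most $x$. If $y/x^\rho$ exceeds a suitable constant, each son's branch, together with its edge, contributes at least $\frac12\eta x^{-\rho}$ to the excess. So in all cases $y\le M_1x^\rho$, where $2\le M_1=O(\log\log n)$. By induction, a branch of $T$ of height $t$ has root degree at most $M_1^{\rho^t-1}$ and order at most $M_1^{2\rho^t}$. Rooting $T$ at a center, we get $n\le M_1^{2\rho^r}$ for its radius $r$. This is the required lower bound.

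\smallskip
\emph{The upper bound.} Let $T$ be greedy; such a maximal tree exists by Theorem \ref{thm:greedy}. Fix $i$ with $U_i\le\beta/8$ and a large constant $K$ with $K^{-\alpha}\le\beta/8$. Call a non-root vertex \emph{slow} if its degree $y$ is at least $K$ and the degree $x$ of each of its sons satisfies $y\le\kappa x^\rho$. Since all branches have nonnegative excess, the branch at a slow vertex has excess at least $\beta/2$. Replacing it by $X_i$ lowers $\ex(T)$ by at least $\beta/4$. So there are only $O(\log\log n)$ pairwise disjoint branches with slow roots. Choose $t=O(\log\log\log n)$ with $2^t$ larger than this bound.

If all vertices at depth at most $t$ have degree at least $K$, then some branch at depth $t$ has no slow vertex. Inside it, from any vertex of degree $y\ge K$ we can pass to a son of degree less than $(y/\kappa)^{1/\rho}$. In either case, there is a vertex of degree less than $K$ at some depth $\ell\le t+\log\log n/\log\rho+O(1)$.

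By Theorem \ref{thm:main}(c), at least $\delta n$ vertices have degree at least $K$. Since $T$ is greedy, they all have depth at most $\ell$. If there is no leaf at depth at most $\ell+q$, then each of the levels $\ell+1,\dots,\ell+q$ has at least $\delta n$ vertices, so $q\le1/\delta$. Finally, a greedy tree ends at most one level below its first leaf. Its radius is therefore at most $\ell+O(1)$.
\end{proof}

\end{document}
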